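\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{Classification of five-dimensional exchange relation fusion bialgebras through the leaves of one fusion graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Liu proved that a five-dimensional subfactorizable fusion bialgebra with exchange relations comes from the group $\Z_5$ or from a free product. They showed that its fusion graphs are forests and then sieved over a million candidates by computer. We give a short proof by hand, with no enumeration and no consistency equations. Outside the two stated cases, the fusion graph of a minimal projection of largest trace has only two leaves, so it is a path. One use of associativity then produces a hexagon in another fusion graph. The same argument determines, in every dimension, the fusion graphs of the examples that have no non-trivial biprojection.
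\end{abstract}

\section{Introduction}

The study of subfactor planar algebras with few 2-box generators and simple skein relations goes back to Bisch and Jones \cite{BJ00,BJ03}. Their results classify the exchange relation planar algebras of Landau \cite{Lan02} when the 2-box space has dimension three. Liu settled dimension four \cite{Liu16}. Lu and Liu \cite{LL24} treated abelian 2-box spaces of dimension five, using the following notion of Liu, Palcoux and Wu \cite{LPW21}.

\begin{definition}
A \emph{fusion bialgebra} is a finite-dimensional unital complex $*$-algebra $\cB$ with a distinguished basis $\{x_a\}$ such that the basis contains $1$ and is stable under $*$, the structure constants are non-negative, and the coefficient of $1$ in $x_ax_b^*$ is $\delta_{a,b}$.
\end{definition}

If the 2-box space of an irreducible subfactor planar algebra is abelian, it is a fusion bialgebra under convolution, with the rescaled minimal projections as its basis. Such a fusion bialgebra is called \emph{subfactorizable}. It \emph{has exchange relations} if the planar algebra can be taken to be an exchange relation planar algebra. The \emph{fusion graph} $\Gamma_a$ has a black vertex and a white vertex for each index, and black $b$ is joined to white $c$ when $x_c$ occurs in $x_ax_b$. The first theorem of Lu and Liu turns the skein relation into a condition on these graphs.

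\begin{theorem}[\cite{LL24}]\label{thm:forest}
Let $\cB$ be a subfactorizable fusion bialgebra. Then $\cB$ has exchange relations exactly when all of its fusion graphs are forests.
\end{theorem}

For the classification, Lu and Liu distinguish three cases according to the number of self-dual basis elements. A program then runs through the $2^{20}+2^{16}+2^{10}$ possible patterns of non-zero structure constants. This is the only earlier proof that we know. We replace the computation with the following argument, which treats the three cases together.

\subsection*{The plan of the proof}

Suppose that $\cB$ has dimension five, has exchange relations, and does not come from a free product.
\begin{enumerate}[label={\textbf{Step \arabic*.}},leftmargin=10ex]
\item The stabilizer of every basis element is trivial. Otherwise its cosets have sizes $2,1,2$, which a forest does not allow (Lemma~\ref{lem:stab}).
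\item Take a minimal projection of largest trace. Every leaf of its fusion graph is labelled by an invertible element. So either $\cB$ comes from $\Z_5$, or this graph is a path (Lemmas~\ref{lem:group} and~\ref{lem:path}).
\item The path forces a hexagon in another fusion graph (Proposition~\ref{prop:five}).
\end{enumerate}

Several ingredients are borrowed. Our proof of Theorem~\ref{thm:forest} is that of \cite{LL24}, condensed into a rank count, and Proposition~\ref{prop:free} is a form of their free product criterion. Associativity of supports is what their associative positivity criterion tests. The use of ranks of convolutions to find biprojections comes from \cite{Liu16}. The facts in Section~\ref{sec:fusion} are standard for table algebras and association schemes \cite{AB91,Zie05}, and the second half of Lemma~\ref{lem:path} follows a familiar argument for $P$-polynomial schemes \cite{BI84}. Fusion bialgebras also appear in recent work of Li and Liu on triangle relations \cite{LiL26}, which we do not use.

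Beyond the basic properties of 2-boxes, we quote one result, Theorem~\ref{thm:BJL}. It serves only to pass from a decomposition of the 2-box space to a free product of planar algebras. We obtain the classification in the form given by Lu and Liu.

\begin{theorem}[\cite{LL24}]\label{thm:main}
Every five-dimensional subfactorizable fusion bialgebra with exchange relations is the 2-box space of
\begin{enumerate}
\item[(1)] the group planar algebra $\cP^{\Z_5}$, or
\item[(2)] a free product $\cA*\cC$ of exchange relation planar algebras, where $2\le\dim\cA_{2,\pm}\le4$ and $\dim\cA_{2,\pm}+\dim\cC_{2,\pm}=6$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Subfactor planar algebra and exchange relation}

Background can be found in \cite{Jon99,Liu16}. Throughout, $\cP$ is an irreducible subfactor planar algebra with loop value $\delta$ and unnormalized trace $\tr$, and $\cP_2=\cP_{2,+}$ is abelian. Its minimal projections are $p_a$, $a\in H$, where $p_e$ is the Jones projection. Their sum is $\id$. Rotation by $180^\circ$ sends $p_a$ to its dual $p_{\bar a}$ and reverses the order of convolution. Put $d_a=\tr(p_a)>0$, so that $d_e=1$ and $d_{\bar a}=d_a$.

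Convolution is associative with unit $\delta p_e$, and irreducibility gives
\begin{equation}\label{eq:trace}
\tr(x*y)=\delta^{-1}\tr(x)\tr(y),\qquad x*\id=\delta^{-1}\tr(x)\,\id .
\end{equation}
Put $u_a=\delta p_a$ and write $u_a*u_b=\sum_cN_{ab}^c\,u_c$. The distinguished basis of $\cB=\cP_2$ is $x_a=u_a/\sqrt{d_a}$. The numbers $N_{ab}^c$ are non-negative (the Schur product theorem \cite{Liu16}), and
\begin{equation}\label{eq:N}
\sum_cN_{ab}^c\,d_c=d_ad_b,\qquad
N_{ab}^c\,d_c=N_{c\bar b}^a\,d_a=N_{\bar ac}^b\,d_b .
\end{equation}
The first identity follows from \eqref{eq:trace}. The second is Frobenius reciprocity, obtained by reading the spherical diagram $\tr((p_a*p_b)p_c)$ in three ways.

We multiply boxes by stacking them from bottom to top, and regard a 2-box as a 3-box by adding a string on the right. For $y\in\cP_2$, let $\widehat y\in\cP_{3,+}$ be $y$ turned counterclockwise by $90^\circ$, with a string added on the left.

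\begin{definition}
We call $\cP$ an \emph{exchange relation planar algebra} if it is generated by $\cP_2$ and, for all $b,c\in H$,
\begin{equation}\label{eq:exchange}
\widehat p_b\,p_c\in W:=\operatorname{span}\{\,p_x\,\widehat p_y,\ \ p_x\,\widehat{\id}\,p_y\ :\ x,y\in H\,\}.
\end{equation}
\end{definition}

A \emph{biprojection} is a self-dual projection $Q\in\cP_2$ with $Q*Q=\delta^{-1}\tr(Q)\,Q$. The free product $\cA*\cC$ is a planar subalgebra of $\cA\otimes\cC$. For irreducible factors, its 2-box space is $\cA_2\otimes p_e+\id\otimes\cC_2$. The following theorem of Liu rests on work of Bisch and Jones.

\begin{theorem}[{\cite{Liu16}, Section 2.4 of the arXiv version}]\label{thm:BJL}
Let $Q$ be a biprojection and $\lambda=\tr(Q)/\delta$. Suppose that $\cP$ is generated by 2-boxes $x$, each satisfying $QxQ=x$ or $Q*x*Q=\lambda^2x$. Then $\cP=\cA*\cC$ with $Q=\id\otimes p_e$, where $\cA$ and $\cC$ are the two intermediate planar algebras determined by $Q$. Both are irreducible subfactor planar algebras generated by their 2-boxes.
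\end{theorem}

\subsection{Fusion bialgebra}\label{sec:fusion}

For $a,b\in H$, put $ab=\{c:N_{ab}^c>0\}$. This set is non-empty by \eqref{eq:N}. Extend the product to subsets of $H$ by taking unions. Since non-negative coefficients cannot cancel, the product of subsets is associative. Its unit is $\{e\}$, and $\overline{AB}=\bar B\bar A$. Reciprocity becomes
\begin{equation}\label{eq:rec}
c\in ab\iff a\in c\bar b\iff b\in\bar ac .
\end{equation}
In particular, $e\in ab$ if and only if $b=\bar a$.

\begin{lemma}\label{lem:dim}
If $ab=\{c\}$ and $d_c\le d_a$, then $c\bar b=\{a\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:N},
\[
d_ad_b=N_{ab}^c\,d_c=N_{c\bar b}^a\,d_a\le\sum_xN_{c\bar b}^x\,d_x=d_cd_b\le d_ad_b .
\]
So the terms with $x\ne a$ vanish.
\end{proof}

A subset $S\subseteq H$ is \emph{closed} if $e\in S$, $SS\subseteq S$ and $\bar S=S$. In that case $y\in xS$ is an equivalence relation by \eqref{eq:rec}, so the \emph{cosets} $xS$ partition $H$. The \emph{stabilizer} of $f\in H$ is
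\[
S_f=\{s\in H: fs=\{f\}\}.
\]
It is stable under products by associativity and under duals by Lemma~\ref{lem:dim}, so it is closed. We call it \emph{trivial} if it equals $\{e\}$. An element $g$ is \emph{invertible} if $g\bar g=\{e\}$.

\begin{lemma}\label{lem:group}
The powers of an invertible element $g$ are single elements, and they form a cyclic group. If all stabilizers are trivial, the order of this group divides $|H|$.
\end{lemma}
\begin{proof}
If $y\in xg$, then $y\bar g\subseteq xg\bar g=\{x\}$, so $y$ determines $x$. The $|H|$ non-empty sets $xg$ are therefore disjoint, and each is a singleton. Thus right multiplication by $g$ is a permutation of $H$, and its cycle through $e$ is the required group. If $S_x$ is trivial, then $g^k$ fixes $x$ if and only if $g^k=e$. So when all stabilizers are trivial, all cycles have the same length.
\end{proof}

\section{Forest fusion graph}

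In $\Gamma_a$, the neighbours of black $b$ are labelled by $ab$, and the neighbours of white $c$ are labelled by $\bar ac$. In particular, no vertex is isolated.

\begin{proposition}\label{prop:forest}
Relation \eqref{eq:exchange} holds for all $b,c$ if and only if every $\Gamma_a$ is a forest.
\end{proposition}
\begin{proof}
Consider the triangles $T(a,b,c)=p_a\,\widehat p_b\,p_c$. In the diagram for the inner product of $T(a,b,c)$ and $T(a',b',c')$, corresponding boxes are joined by two parallel strings and multiply to $p_ap_{a'}$, $p_bp_{b'}$ and $p_cp_{c'}$. So distinct triangles are orthogonal, and
\[
\|T(a,b,c)\|^2=\tr((p_a*p_b)p_c)=\delta^{-1}N_{ab}^c\,d_c .
\]
Hence the spaces $V_a=\operatorname{span}\{T(a,b,c):b,c\in H\}$ are mutually orthogonal, and $V_a$ has a basis indexed by the edges of $\Gamma_a$. The vectors
\[
p_a\,\widehat p_b=\sum_cT(a,b,c),\qquad p_a\,\widehat{\id}\,p_c=\sum_bT(a,b,c)
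\]
are the sums of the edges at black $b$ and at white $c$. Let $W_a\subseteq V_a$ be the span of these vertex sums, so that $W=\bigoplus_aW_a$. Since $\widehat p_b\,p_c=\sum_aT(a,b,c)$, relation \eqref{eq:exchange} holds for all $b,c$ if and only if $W_a=V_a$ for all $a$.

A linear relation among the vertex sums is a choice of coefficients that are opposite at the two ends of every edge. In a bipartite graph this leaves one parameter for each component. So $\dim W_a$ is the number of vertices minus the number of components. This equals the number of edges if and only if $\Gamma_a$ is a forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
If $\cB=\cP_2$, then the planar subalgebra generated by $\cP_2$ is an irreducible subfactor planar algebra with the same 2-boxes. Now apply Proposition~\ref{prop:forest}.
\end{proof}

The next lemma is the main step. It holds in every dimension.

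\begin{lemma}\label{lem:path}
Let $|H|=n\ge2$. Suppose that all fusion graphs are forests, all stabilizers are trivial, and $e$ is the only invertible element. Then every element of $H$ is self-dual, and $H$ can be listed as $v_0=e,v_1,\dots,v_{n-1}$ so that
\begin{equation}\label{eq:path}
v_1v_i=\{v_{i-1},v_{i+1}\}\quad(1\le i\le n-1),\qquad\text{where } v_n=v_{n-1}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $m\in H$ with $d_m$ maximal. Suppose that black $g$ is a leaf of $\Gamma_m$, say $mg=\{y\}$. Lemma~\ref{lem:dim} gives $mg\bar g=y\bar g=\{m\}$. So $g\bar g\subseteq S_m=\{e\}$, and hence $g=e$. The same argument with $\bar m$ shows that a white leaf has label $e$. Thus the forest $\Gamma_m$ has only two leaves and no isolated vertex. It is therefore a path from black $e$ to white $e$. Let $v_0=e,\ v_1=m,\ v_2,\dots,v_{2n-1}=e$ be the labels along it.

The set $(\bar mm)^i$ labels the endpoints of the walks of length $2i$ from black $e$. Hence
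\[
(\bar mm)^i=\{v_0,v_2,\dots,v_{2i}\}\qquad(0\le i\le n-1).
\]
Each of these sets is stable under duals. They grow by one element at a time from $\{e\}$ to $H$, so every element is self-dual.

By \eqref{eq:rec}, exchanging the two colours is now an automorphism of $\Gamma_m$. It exchanges the ends of the path, so $v_i=v_{2n-1-i}$. Thus $v_0,\dots,v_{n-1}$ exhaust $H$, and \eqref{eq:path} lists their neighbours.
\end{proof}

\section{Classification of exchange relation planar algebras}

In this section $\cP$ is an exchange relation planar algebra, so its fusion graphs are forests.

\subsection{Free product criterion}

\begin{definition}
A closed subset $S$ is \emph{separating} if $\{e\}\ne S\ne H$ and $xS=\{x\}$ for all $x\notin S$.
\end{definition}

\begin{proposition}\label{prop:free}
If $S$ is separating, then $\cP=\cA*\cC$ for exchange relation planar algebras $\cA$ and $\cC$ with $\dim\cA_{2,\pm}=|S|$ and $\dim\cC_{2,\pm}=|H|+1-|S|$.
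\end{proposition}
\begin{proof}
Put $Q=\sum_{s\in S}p_s$ and $\lambda=\tr(Q)/\delta$. For $x\notin S$, the element $p_x*Q$ is a multiple of $p_x$, and comparing traces gives $p_x*Q=\lambda p_x$. Taking duals gives $Q*p_x=\lambda p_x$ for all $x\notin S$. Subtracting these equations from $Q*\id=\lambda\,\id$ leaves $Q*Q=\lambda Q$. So $Q$ is a biprojection, and every $p_x$ satisfies one of the two conditions of Theorem~\ref{thm:BJL}. Hence $\cP=\cA*\cC$, with both factors generated by 2-boxes.

The algebras $\cA_2$ and $\cC_2$ embed in $\cP_2$, so they are abelian. The minimal projections of $\cP_2$ are the $q\otimes p_e$ and the $\id\otimes r$, where $q$ is minimal in $\cA_2$ and $r\ne p_e$ is minimal in $\cC_2$. Those of the first kind are the ones below $Q$, which gives the dimensions.

Convolution is computed factor by factor. So the injections $q\mapsto q\otimes p_e$ and $r\mapsto\id\otimes r$ carry non-zero fusion coefficients to non-zero fusion coefficients. This remains true when the second map is extended by $p_e\mapsto p_e\otimes p_e$, because the non-zero coefficients involving $e$ are determined by the duals. Every fusion graph of a factor is therefore a subgraph of a fusion graph of $\cP$. By Proposition~\ref{prop:forest}, both factors have exchange relations.
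\end{proof}

\subsection{Classification in dimension five}

\begin{lemma}\label{lem:stab}
If $|H|=5$ and $H$ has no separating subset, then all stabilizers are trivial.
\end{lemma}
\begin{proof}
Suppose that $S=S_f\ne\{e\}$. Then $S$ and $fS=\{f\}$ are different cosets. Since $S$ is not separating, some third coset has at least two elements. So the cosets are
\[
S=\{e,s\},\qquad\{f\},\qquad\{b,c\}.
\]

We first check that $\bar f=f$. If not, we may assume that $\bar f=b$ and $\bar c=c$. Taking duals of $fS$ and $cS$ gives $Sb=\{b\}$ and $Sc=\{f,c\}$. Then $f\in Sc\subseteq S(bS)=(Sb)S=\{b,c\}$, which is false.

So duality preserves $\{b,c\}$, and $Sb=Sc=\{b,c\}$. It follows that
\[
fb=fSb=fSc=fc .
\]
Two distinct elements of this set would form a 4-cycle in $\Gamma_f$ with black $b$ and black $c$. Hence $fb=fc=\{k\}$ for some $k$, and \eqref{eq:rec} gives $b,c\in fk$. As $fe$, $fs$, $fb$ and $fc$ are singletons, $k$ must be $f$. But then $b\in S_f=S$, a contradiction.
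\end{proof}

\begin{proposition}\label{prop:five}
If $|H|=5$, then $H$ has a separating subset or $H$ is the group $\Z_5$.
\end{proposition}
\begin{proof}
Suppose that neither holds. By Lemma~\ref{lem:stab}, all stabilizers are trivial. By Lemma~\ref{lem:group}, and since $5$ is prime, $e$ is the only invertible element. So Lemma~\ref{lem:path} applies. All elements are self-dual, and
\[
v_1v_1=\{e,v_2\},\qquad v_1v_2=\{v_1,v_3\},\qquad v_1v_4=\{v_3,v_4\}.
\]
By associativity,
\[
v_3\in v_1v_4\subseteq v_1(v_1v_4)=(v_1v_1)v_4=\{v_4\}\cup v_2v_4 .
\]
Thus $v_3$ lies in each of $v_1v_2$, $v_2v_4$ and $v_1v_4$. By \eqref{eq:rec} and self-duality, the relation $c\in ab$ is symmetric in $a,b,c$. So $\Gamma_{v_3}$ contains the hexagon
\[
\overset{\bullet}{v_1}-\overset{\circ}{v_2}-\overset{\bullet}{v_4}-\overset{\circ}{v_1}-\overset{\bullet}{v_2}-\overset{\circ}{v_4}-\overset{\bullet}{v_1},
\]
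which is impossible in a forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\cB=\cP_2$ for an exchange relation planar algebra $\cP$. If $H$ has a separating subset $S$, then $2\le|S|\le4$, and Proposition~\ref{prop:free} gives case (2).

Otherwise $H=\Z_5$ by Proposition~\ref{prop:five}. Then $a\bar a=\{e\}$ for every $a$, so \eqref{eq:N} gives $d_a^2=N_{a\bar a}^e=d_a$, that is, $d_a=1$. By \eqref{eq:N} again, every non-zero $N_{ab}^c$ equals $1$. So $\cB$ is the group algebra of $\Z_5$ with the group as its basis. This is the fusion bialgebra of $\cP^{\Z_5}$.
\end{proof}

\subsection{Other dimensions}

The following result is not needed above. It explains the hexagon: a path can occur in dimension $n$ only if $2n-1$ is prime, and $9$ is not.

\begin{proposition}\label{prop:general}
Let $|H|=n\ge2$, and suppose that $p_e$ and $\id$ are the only biprojections of $\cP$. Then either $H$ is a cyclic group of prime order, or $q=2n-1$ is prime and $H$ can be identified with $\Z_q/\{\pm1\}$ so that $[j][i]=\{[i+j],[i-j]\}$ for all $i,j$.
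\end{proposition}
\begin{proof}
Let $S$ be closed and $Q=\sum_{s\in S}p_s$. Then $Q*Q$ is supported on $S$ and $Q*(\id-Q)$ is supported off $S$, so \eqref{eq:trace} shows that $Q$ is a biprojection. Hence $\{e\}$ and $H$ are the only closed subsets. As $fH=H$ for every $f$, all stabilizers are trivial. If some $g\ne e$ is invertible, its powers form a closed subset. Then $H$ is a cyclic group with no proper non-trivial subgroup.

Otherwise Lemma~\ref{lem:path} applies. The product is commutative, since all elements are self-dual. Identify $v_i$ with $[i]\in\Z_q/\{\pm1\}$. Iterating \eqref{eq:path} gives
\[
[1]^l\,[i]=\{[i+t]:|t|\le l,\ t\equiv l \bmod 2\}.
\]
We claim that $[i\pm j]\in[j][i]$. It suffices to treat $2\le j\le i\le n-1$. Both classes lie in $[1]^j[i]=[j][i]\cup[1]^{j-2}[i]$. Suppose that $[i\pm j]=[i+t]$ with $|t|\le j-2$ and $t\equiv j\bmod2$. Then $q$ divides the sum or the difference of $i\pm j$ and $i+t$. These integers are even, non-zero, and smaller than $2q$ in absolute value. This is impossible for odd $q$, and the claim follows.

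For $[j]\ne[0]$, the claim supplies $2n-1$ edges of $\Gamma_{[j]}$, which is a forest on $2n$ vertices. So there are no other edges, and $\Gamma_{[j]}$ is connected. Connectedness means that $j$ generates $\Z_q$. Hence $q$ is prime.
\end{proof}

For $n=3$ and $n=4$, the second alternative gives the fusion graphs of the dihedral planar algebras $\cP^{\Z_2\subset\Z_q\rtimes\Z_2}$ that appear in \cite{BJ03} and \cite{Liu16}.

\section{Outlook}

Lu and Liu ask for a list of the basic components of exchange relation planar algebras \cite[Question 1]{LL24}. Proposition~\ref{prop:general} finds the fusion graphs, though not their weights, when there is no non-trivial biprojection. In the presence of a biprojection, our argument relies on the count $5=2+1+2$ in Lemma~\ref{lem:stab}. A replacement for this count would bear on the following question, which Theorem~\ref{thm:main} answers positively in dimension five.

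\begin{question}
Let $\cP$ be an exchange relation planar algebra whose 2-box space is abelian and of prime dimension. If $\cP$ has a non-trivial biprojection, must it be a non-trivial free product?
\end{question}

\end{document}
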